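\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\win}{\mathrm{win}}
\newcommand{\fail}{\mathrm{fail}}

\title{Lower Bounds for Linear Optimization with a Comparison Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear optimization with a comparison oracle. A family $\cF$ of feasible subsets of an $n$-element ground set is known, the weights of the elements are hidden, and a query reveals which of two \emph{feasible} sets is lighter. It was shown in [Cohen-Addad et al., STOC 26] that $\tilde O(n^2)$ queries suffice to find a lightest feasible set, and that $O(n\log n)$ queries suffice to certify one. This left open whether $\tilde O(n)$ queries suffice to find one.

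We prove that they do not. For every large $n$, we construct a family on which every bounded-error randomized algorithm needs $n\cdot 2^{\frac12\sqrt{\log n}}$ comparisons. Up to a constant factor, the same bound holds for the traveling salesman problem on directed graphs with $n$ arcs. The proof encodes a password-guessing game, in which many passwords share the same ground elements, as a linear objective. We then give a composition of such games that multiplies the ratio of difficulty to size by $4/3$ and can be applied $\Theta(\sqrt{\log n})$ times.
\end{abstract}

\section{Introduction}

We study how many pairwise comparisons are needed to solve a combinatorial optimization problem whose objective is hidden. In \emph{comparison-based linear optimization} (CLO), the input is a family $\cF\subseteq 2^E$ of feasible sets, where $|E|=n$, and there is an unknown weight function $w:E\to\mathbb R$. A query names $S,T\in\cF$ and returns the sign of $w(S)-w(T)$, where $w(S)=\sum_{e\in S}w(e)$. The task is to output a feasible set of minimum weight. Only queries are counted.

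If the oracle returned the value $w(S)$, then $n$ queries would be enough, since one could query a basis of the span of the incidence vectors. Comparisons are harder to use because only feasible sets can be compared. Cohen-Addad et al.~\cite{CDG}, who introduced CLO, nevertheless gave a randomized algorithm with $O(n\log^2 n\log|\cF|)=\tilde O(n^2)$ comparisons for every family.\footnote{The notation $\tilde O$ hides factors polylogarithmic in $n$.} They also obtained $O(n\log n)$ comparisons for the bases of a matroid, and $O(nL\log(nL))$ for any family with integer weights in $[-L,L]$. In the other direction, the family of all singletons needs $\Omega(n)$ comparisons. We know of no earlier lower bound that excludes $O(n\log n)$.

\paragraph{Our focus.}
We ask whether every instance of CLO can be solved with $\tilde O(n)$ comparisons. A positive answer would mean that, in the worst case, comparisons are as useful as values up to logarithmic factors. The results above give this bound for matroids, for polylogarithmic integer weights, and for all families of quasi-polynomial size. Moreover, for every $\cF$ and $w$, some $O(n\log n)$ comparisons prove that a minimizer is optimal~\cite{CDG}.

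\paragraph{Technical challenges.}
The usual sources of comparison lower bounds cannot give a negative answer.
\begin{itemize}
\item \textbf{Counting and certificates.} There are at most $2^n$ possible outputs, and every instance has a certificate of size $O(n\log n)$. Counting the outputs, or the comparisons needed to verify one, therefore gives at most a near-linear bound. We have to show that most of an algorithm's work goes into comparisons that turn out to be unnecessary.
\item \textbf{Combining independent instances.} Placing hard instances on disjoint ground sets does not increase the cost per element. The instances must share elements. But then a comparison made for one instance also reveals information about the others.
\end{itemize}

\subsection{Our Results}

Our main result answers the question in the negative. An algorithm \emph{solves} CLO on $\cF$ if, for every $w$, it outputs a minimizer with probability at least $2/3$.

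\begin{theorem}[General Set Systems]\label{thm:main}
For every sufficiently large $n$, there is a family $\cF$ on $n$ elements such that every randomized algorithm that solves CLO on $\cF$ makes at least
\[
n\cdot 2^{\frac12\sqrt{\log_2 n}}
\]
comparisons in expectation on some integer weight function.
\end{theorem}

This bound exceeds $n\log^c n$ for every constant $c$. Thus finding an optimum by comparisons is harder, by more than any polylogarithmic factor, than certifying it by comparisons or finding it by value queries.

The upper bound of~\cite{CDG} is a special case of their $O(\kappa\log\kappa\log|\mathcal P|)$ bound for point sets $\mathcal P$ of \emph{conic dimension} $\kappa$. Subsets of $\{0,1\}^n$ have $\kappa=O(n\log n)$. Theorem~\ref{thm:main} therefore shows that the factor $\log|\mathcal P|$ cannot be replaced by any fixed power of $\log\kappa$.

Our family is explicit, and it is simple enough to be realized inside a standard optimization problem.

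\begin{theorem}[Traveling Salesman]\label{thm:tsp}
For every sufficiently large $n$, there is a directed graph with at most $n$ arcs such that solving CLO on its Hamiltonian cycles takes $\Omega\big(n\cdot 2^{\frac12\sqrt{\log_2 n}}\big)$ expected comparisons in the worst case.
\end{theorem}

Theorem~\ref{thm:main} also holds for multiplicative approximation, and when the algorithm may query $w(S)$ up to a small relative error (Remark~\ref{rem:robust}). We do not determine the exponent of $n$ in the complexity of CLO. In particular, our results leave room for an algorithm with $n^{1+o(1)}$ comparisons.

\subsection{Technical Overview}

The proof has two parts, which meet at a game that we call a \emph{maze}.
\begin{itemize}
\item A maze of volume $N$ that takes $C$ probes to solve gives a family on $\tilde O(N)$ elements that takes $\Omega(C)$ comparisons, provided that the maze is not too long.
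\item Any maze can be turned into a longer one in which $C/N$ is larger by a factor of $4/3$.
\end{itemize}

\paragraph{From mazes to set systems.}
A maze has a sequence of \emph{locks} with hidden passwords, and several \emph{routes} through them. Hidden \emph{gates} close off all routes but one. A feasible set describes a route together with a guess for each of its locks. We use lexicographic weights, so that a comparison says nothing about what lies beyond the first mistake. Hiding each stage of a problem behind the previous one is a standard device in oracle lower bounds, going back at least to~\cite{NY}.

A lock with $s$ possible passwords takes $\Theta(s)$ guesses to open, and we encode it by a \emph{block} of about $s$ elements. The volume is the total size of the blocks. Our encoding lets many locks share one block, at a logarithmic cost in the number of elements. Sharing has one side effect, which we call an \emph{echo}: a guess meant for a later lock is also tested against the earlier locks of the same block, up to the position of the first mistake.

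\paragraph{Making the algorithm pay twice.}
Suppose that two routes cross independent copies $U$ and $V$ of a maze, that the copies share their blocks, and that $U$ comes first. We would like the algorithm to solve both. However, it can use its guesses for $V$ to collect echoes from $U$. This scans all blocks of $U$ in parallel, which is much cheaper than solving $U$.

To prevent this, we put a \emph{barrier} lock on the second route, just before $U$. Opening the barrier costs much more than solving $U$. A block this large would cancel our gain, so we place $m$ such pairs in a row and let all $m$ barriers share one block. The algorithm can open many barriers with one scan of that block, but only by echoes from a later position. To get to that position cheaply, it must solve the copies $U$ on the way. Afterwards it must still solve the copies $V$, to learn which route is open. On average, half of the blocks are paid for twice.

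\paragraph{Iterating.}
The barrier has size $\Theta(C)$, so it is a small part of the new volume if $m$ is a large constant times $C/N$. Hence round $k$ multiplies the length of the maze by $2^{\Theta(k)}$. We can afford length $n^{\Omega(1)}$, which allows $\Theta(\sqrt{\log n})$ rounds.

\subsection{Related Work}

The algorithm of~\cite{CDG} builds on the inference dimension of Kane, Lovett, Moran and Zhang~\cite{KLMZ}, which also gives shallow linear decision trees for $k$-SUM and related problems~\cite{KLM}. The closest lower bound is due to Fox and Woodruff~\cite{FW}. They show that a weighted minimum cut in a graph with $v$ vertices needs $\Omega(v\log v)$ randomized cut comparisons. As an instance of CLO, that problem has $\binom v2$ ground elements, so their bound is sublinear in our parameter $n$. Comparison oracles have also been studied for packing linear programs~\cite{BBDM} and for continuous optimization~\cite{SX}.

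\section{Preliminaries}

Logarithms are in base $2$, $[s]=\{1,\dots,s\}$, and $\ind(\cdot)$ is the indicator of a condition. We use the following elementary lemma, which is proved in Appendix~\ref{app:guess}.

\begin{lemma}[Guessing]\label{lem:guess}
Let $\sigma$ be uniform in $[s]$. A randomized procedure asks questions of the form ``is $\sigma=c$?'' and stops at the first positive answer or earlier. If it receives a positive answer with probability $\rho$, then it receives at least $\frac{s-1}{2}\rho$ negative answers in expectation.
\end{lemma}

\subsection{Models}

\paragraph{Mazes.}
The following object is public. Only its secret is hidden.

\begin{definition}[Maze]
A \emph{maze} of \emph{length} $h$ consists of:
\begin{itemize}
\item positions $1,\dots,h$, each of which is a \emph{lock} or a \emph{gate}, with at least one lock;
\item a partition of the locks into \emph{blocks}, and a positive integer $s_b$, called the \emph{size}, for each block $b$;
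\item a family of subsets of $[h]$, called \emph{routes}, each containing at most one lock from each block;
\item a distribution on sets of \emph{closed} gates, under which there is always exactly one route with no closed gate.
\end{itemize}
Its \emph{volume} is $N=\sum_b s_b$. Its \emph{secret} consists of a set of closed gates drawn from this distribution, and a uniform \emph{password} $\sigma_p\in[s_b]$ for each block $b$ and each lock $p\in b$. All these choices are independent.
\end{definition}

Note that the size of a block is the number of possible passwords, not the number of its locks.

\paragraph{Candidates and probes.}
A \emph{candidate} is a vector $x\in\{0,\dots,N\}^h$ whose support is a route, with $x_p=1$ for each gate $p$ on the route and $x_p\in[s_b]$ for each lock $p\in b$ on the route. It \emph{fails at} a position $p$ of its route if $p$ is a closed gate, or $p$ is a lock with $x_p\ne\sigma_p$. Let $\tau(x)$ be the first position at which $x$ fails, or $\infty$ if there is none. Exactly one candidate has $\tau(x)=\infty$. We call it the \emph{winner}.

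A lock $p$ is an \emph{echo} of $x$ if $p\le\tau(x)$ and $x_q=\sigma_p$ for some lock $q>p$ in the block of $p$. A \emph{probe} of $x$ returns $\tau(x)$ and the set of echoes of $x$.

\paragraph{Hardness.}
A \emph{strategy} makes a bounded number of probes. It may be adaptive and randomized, and it may stop at any time. It \emph{wins} if it probes the winner. Its \emph{cost} is the number of its probes with $\tau(x)<\infty$.

\begin{definition}
A maze is \emph{$C$-hard} if every strategy satisfies $\E[\mathrm{cost}]\ge C\cdot\Pr[\win]$.
\end{definition}

We need this form of hardness because a strategy for a large maze may abandon the smaller mazes inside it.

\section{A Framework for Comparison Lower Bounds}

In this section, we turn a hard maze into a hard instance of CLO.

\begin{lemma}[Maze to Set System]\label{lem:embed}
Let $\cM$ be a $C$-hard maze of length $h\ge2$ and volume $N$ in which every block has size at least $h^2$. Let $\ell=\lceil\log(N+1)\rceil$. There is a family $\cF$ on at most
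\[
9N\log h+12h^2\ell
\]
elements such that every algorithm that solves CLO on $\cF$ makes at least $(C-6)/36$ comparisons in expectation on some integer weight function.
\end{lemma}

We first define the family and the weights. We then show that two probes determine the answer to any comparison.

\subsection{The Family and the Weights}\label{sec:family}

For a candidate $x$, let $\id(x)=\sum_{p=1}^h x_p2^{\ell(p-1)}$. These integers are distinct and less than $2^{h\ell}$. We associate with $x$ the following nonnegative integer \emph{features}:
\begin{align}
&\textstyle\sum_{q\in b}q^i\,\ind(x_q=c) &&\text{for each block } b,\ c\in[s_b],\ i\in\{0,1,2\},\label{eq:blockfeat}\\
&\ind(x_p\ne0)\,x_p^{\,i}\,\id(x)^j &&\text{for each } p\in[h],\ i\in\{0,1,2\},\ j\in\{0,1\}.\label{eq:posfeat}
\end{align}
The sum in~\eqref{eq:blockfeat} has at most one nonzero term. So each of these $3N$ features is at most $h^2$ and fits in $\lfloor2\log h\rfloor+1\le3\log h$ bits. Each of the $6h$ features in~\eqref{eq:posfeat} fits in $2h\ell$ bits.

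The ground set has one element for each bit of each feature, so it has the size claimed in Lemma~\ref{lem:embed}. Let $S_x$ be the set of bits that equal $1$ for $x$, and let
\[
\cF=\{S_x : x\text{ is a candidate}\}.
\]
This family does not depend on the secret. The map $x\mapsto S_x$ is injective, since each $x_p$ is a feature. Every integer linear combination of the features has the form $w(S_x)$ for an integer weight function $w$.

Now fix a secret. For a lock $p$ in block $b$, define
\begin{align*}
\alpha_p(x)&=\ind(x_p\neq0)+\sum_{q\in b}\big(3(q-p)^2-1\big)\,\ind(x_q=\sigma_p),\\
\beta_p(x)&=\ind(x_p\neq0)\,(x_p-\sigma_p),\\
\gamma_p(x)&=\ind(x_p\neq0)\,(x_p-\sigma_p)^2\,\id(x).
\end{align*}
For a closed gate $p$, let $\alpha_p(x)=\ind(x_p\ne0)$, $\beta_p(x)=0$ and $\gamma_p(x)=\ind(x_p\ne0)\,\id(x)$. For an open gate, let all three be zero.

Expanding the squares shows that each of these functions is an integer linear combination of the features. Each is at most $D=2^{2h\ell}$ in absolute value; for $\alpha_p$, we use $3h^2\le3N$. Choose an integer $M\ge4D$, and choose integer weights such that
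\begin{equation}\label{eq:weight}
w(S_x)=\sum_{p=1}^h M^{3(h-p)}\big(M^2\alpha_p(x)+M\beta_p(x)+\gamma_p(x)\big).
\end{equation}
Since $2D/(M-1)<1$, these weights order the feasible sets lexicographically by the vectors
\[
\pi(x)=\big(\alpha_1(x),\beta_1(x),\gamma_1(x),\dots,\alpha_h(x),\beta_h(x),\gamma_h(x)\big).
\]

\subsection{Proof of Lemma~\ref{lem:embed}}

Call a secret \emph{generic} if different locks in the same block have different passwords. There are fewer than $h^2/2$ pairs of locks, and every block has size at least $h^2$. So the secret is generic with probability at least $1/2$.

\begin{lemma}\label{lem:prefix}
For a generic secret and any candidate $x$, the following hold.
\begin{enumerate}
\item If $p<\tau(x)$, then $\beta_p(x)=\gamma_p(x)=0$. Moreover, $\alpha_p(x)=0$ unless $p$ is an echo of $x$. For an echo, $\alpha_p(x)=3(q-p)^2-1\ge2$, where $q$ is the lock of the route of $x$ in the block of $p$.
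\item If $p=\tau(x)<\infty$, then $\alpha_p(x)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are immediate for gates, so let $p\le\tau(x)$ be a lock.

Suppose that $p$ is on the route of $x$. It is then the only lock of its block on the route, so it is not an echo, and $\alpha_p(x)=1-\ind(x_p=\sigma_p)$. If $p<\tau(x)$, then $x_p=\sigma_p$ and all three entries vanish. If $p=\tau(x)$, then $\alpha_p(x)=1$.

Suppose that $p$ is not on the route. Then $p<\tau(x)$ and $\beta_p(x)=\gamma_p(x)=0$. The entry $\alpha_p(x)$ is nonzero exactly when $x_q=\sigma_p$ for some lock $q\ne p$ of the same block. If such a $q$ were smaller than $p$, then $x$ would not fail at $q$, and hence $\sigma_q=x_q=\sigma_p$. This contradicts genericity. So $\alpha_p(x)$ is nonzero exactly when $p$ is an echo, and it then has the stated value.
\end{proof}

\begin{lemma}[Simulation]\label{lem:simulate}
For a generic secret, the winner has weight $0$ and every other feasible set has positive weight. Moreover, the sign of $w(S_x)-w(S_y)$ is determined by $x$, $y$ and the answers to the probes of $x$ and $y$.
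\end{lemma}

\begin{proof}
By genericity, the winner has no echoes. By Lemma~\ref{lem:prefix}, its vector $\pi$ is zero, and the first nonzero entry of every other vector $\pi(x)$ is positive. This proves the first claim.

For the second claim, we may assume that $x\ne y$. Then $p=\min\{\tau(x),\tau(y)\}$ is finite. By Lemma~\ref{lem:prefix}, the probes determine both $\pi(x)$ and $\pi(y)$ up to and including the entry $\alpha_p$. If these prefixes differ, they determine the sign. Otherwise $\alpha_p(x)=\alpha_p(y)=1$, and the same lemma gives $\tau(x)=\tau(y)=p$. There are two cases.
\begin{itemize}
\item If $p$ is a lock and $x_p\ne y_p$, then the next entries differ by $\beta_p(x)-\beta_p(y)=x_p-y_p$.
\item Otherwise $\beta_p(x)=\beta_p(y)$, and $\gamma_p(x)-\gamma_p(y)$ is a positive multiple of $\id(x)-\id(y)\ne0$. The multiplier is $1$ for a gate and $(x_p-\sigma_p)^2>0$ for a lock.
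\end{itemize}
In both cases, the sign can be read from $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Take an algorithm that solves CLO on $\cF$. Let $T$ be its largest expected number of comparisons over the weights~\eqref{eq:weight} of the generic secrets. We may assume that $T$ is finite. Stop the algorithm if it tries to make more than $3T$ comparisons. By Markov's inequality, it still succeeds with probability at least $1/3$ for each generic secret.

We obtain a strategy for $\cM$ as follows. Run the stopped algorithm, answer each comparison with two probes by the rule in Lemma~\ref{lem:simulate}, and finally probe its output. For any secret, this makes at most $6T+1$ probes. For a generic secret, the answers are correct and the unique minimizer is the winner. So the strategy wins with probability at least $1/6$. As $\cM$ is $C$-hard, $6T+1\ge C/6$.
\end{proof}

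\begin{remark}\label{rem:robust}
In the hard instances, the optimum is $0$ and all other feasible sets have positive weight, although single elements may have negative weight. So the bound holds for approximation within any finite factor.

It also holds if, for a prescribed $\delta>0$, the algorithm can query $w(S)$ with adversarial relative error at most $\delta$. Take $M>1+D/\delta$, and answer a query for $w(S_x)$ by $M^{3(h-p)+2}\alpha_p(x)$, where $p$ is the first position with $\alpha_p(x)\ne0$, or by $0$ if there is no such position. The relative error is at most $D/(M-1)$. By Lemma~\ref{lem:prefix}, one probe determines this answer.
\end{remark}

\section{Hardness Amplification for Mazes}

This section proves the main technical lemma. The volume grows by a factor of $m$, apart from one extra block, while the hardness grows by a factor of $1.4\,m$.

\begin{lemma}[Amplification]\label{lem:amplify}
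Let $\cM$ be a $C$-hard maze of length $h$ and volume $N$, where $C\ge1$. Let $m\ge1$ and $B\ge36C+1$ be integers. There is a $\frac75mC$-hard maze $\cM'$ of length $m(3h+2)$ and volume $mN+B$. Every block of $\cM'$ has size $B$ or the size of a block of $\cM$.
\end{lemma}

\subsection{Construction}

For each \emph{index} $t\in[m]$, take three copies $U_t,V_t,W_t$ of $\cM$, a new lock $z_t$, called a \emph{barrier}, and a new gate $g_t$. Each copy occupies an interval of positions. The order is
\[
z_1,U_1,V_1,g_1,\quad z_2,U_2,V_2,g_2,\quad\dots,\quad z_m,U_m,V_m,g_m,\quad W_1,W_2,\dots,W_m.
\]

\paragraph{Blocks.}
For each index $t$ and each block $b$ of $\cM$, the copies of $b$ in $U_t,V_t,W_t$ together form one block of size $s_b$. The barriers $z_1,\dots,z_m$ form one more block, of size $B$.

\paragraph{Routes.}
A route of \emph{type} $t\in[m]$ has the form
\[
U_1,\dots,U_{t-1},\quad z_t,\ V_t,\ g_t,\quad W_{t+1},\dots,W_m.
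\]
That is, it consists of $z_t$, $g_t$, and an arbitrary route in each listed copy. We say that it \emph{uses} these copies. It uses exactly one copy of each index and contains one barrier, so it contains at most one lock from each block. The copies $U_m$ and $W_1$ are never used, and we keep them only to simplify notation.

\paragraph{Gates.}
Choose $t^*\in[m]$ uniformly, and close $g_t$ for all $t\ne t^*$. The closed gates inside each copy are drawn as in $\cM$, independently of $t^*$ and of the other copies. Exactly one route has no closed gate, and it has type $t^*$.

\medskip
This defines a maze $\cM'$ with the stated length, volume and block sizes.

\subsection{Hardness}

Fix a strategy for $\cM'$. For a set $I$ of positions, let $\fail(I)$ be the number of its probes with $\tau(x)\in I$. We bound this quantity separately on the disjoint sets $\{z_t\}\cup U_t$, $V_t$ and $W_t$.

A probe \emph{reaches} a position, or a copy, if it fails at no earlier position. For a copy $I$, we say that a probe
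\begin{itemize}
\item \emph{passes} $I$ if it reaches $I$, uses $I$, and fails at no position of $I$;
\item \emph{spies on} $I$ if it reaches $I$ and uses a later copy of the same index.
\end{itemize}
No probe does both. The next lemma says that a copy keeps its hardness until it is spied on.

\begin{lemma}[One Copy]\label{lem:copy}
Let $I$ be a copy. Conditioned on any value of the secret outside $I$, which includes $t^*$,
\[
\E[\fail(I)]\ge C\cdot\Pr[\text{some probe passes $I$, and no earlier probe spies on $I$}].
\]
\end{lemma}

\begin{proof}
The secret of $I$ is independent of the rest. We turn the given strategy into a strategy for $I$ that knows the rest. From the known part, it can tell whether a probe reaches $I$ and whether it spies on $I$. It stops just before the first probe that spies on $I$. It answers every earlier probe $x$ as follows.
\begin{itemize}
\item If $x$ does not reach $I$, the answer does not depend on the secret of $I$.
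\item If $x$ reaches $I$ and uses an earlier copy of the same index, then $x$ cannot fail in $I$. It has no echo in $I$ either, since all its locks in the blocks of $I$ precede $I$. Again, the answer does not depend on the secret of $I$.
\item If $x$ reaches and uses $I$, then we probe the restriction of $x$ to $I$. All locks of $x$ in the blocks of $I$ lie in $I$, so this gives the first failure in $I$, if any, and the echoes in $I$. The rest of the answer follows from the known part of the secret.
\end{itemize}
The new strategy has cost at most $\fail(I)$, and it wins exactly on the stated event. The claim follows because $\cM$ is $C$-hard.
\end{proof}

We next show that the barrier $z_t$ protects the copy $U_t$.

\begin{lemma}[Barriers]\label{lem:barrier}
For every $t\in[m]$,
\[
\E[\fail(\{z_t\}\cup U_t)]\ge\tfrac9{10}\,C\cdot\Pr[\win\text{ and }t^*\ge t].
\]
\end{lemma}

\begin{proof}
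Write $X=\fail(\{z_t\}\cup U_t)$. Throughout the proof, we condition on $t^*\ge t$. It suffices to show that $\E[X]\ge\frac9{10}C\Pr[\win]$ under this conditioning.

The gates $g_1,\dots,g_{t-1}$ are closed and precede $z_t$. So every probe $x$ that reaches $z_t$ has some type $t'\ge t$. Such a probe \emph{matches} if $x_{z_{t'}}=\sigma_{z_t}$. Call it \emph{decisive} if it matches or passes $U_t$. We have the following.
\begin{enumerate}
\item A probe that reaches $z_t$ and is not decisive is counted in $X$. Indeed, it first fails at $z_t$ if $t'=t$, and inside $U_t$ if $t'>t$.
\item A probe of the winner is decisive, by the first item.
\item A probe that spies on $U_t$ is decisive. It does not use $U_t$, so it has type $t$. It reaches $U_t$, so it matches.
\end{enumerate}
Let $\mathcal A$ be the event that a decisive probe exists and the first one passes $U_t$. Let $\mathcal B$ be the event that a decisive probe exists and the first one matches. By the second item, $\Pr[\win]\le\Pr[\mathcal A]+\Pr[\mathcal B]$. By the third item and Lemma~\ref{lem:copy},
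\begin{equation}\label{eq:A}
\Pr[\mathcal A]\le\E[X]/C.
\end{equation}

To bound $\Pr[\mathcal B]$, fix all of the secret except $\sigma_{z_t}$, which remains uniform in $[B]$. If a probe does not reach $z_t$, its answer does not depend on $\sigma_{z_t}$. If it does, its answer depends on $\sigma_{z_t}$ only through whether it matches. So we can run the strategy up to its first decisive probe by making one guess of $\sigma_{z_t}$ for each probe that reaches $z_t$.

A guess is correct exactly when $\mathcal B$ occurs. Each wrong guess comes either from a probe counted in $X$, or from the first decisive probe in the event $\mathcal A$. Lemma~\ref{lem:guess}, inequality~\eqref{eq:A} and $C\ge1$ give
\[
\frac{B-1}{2}\Pr[\mathcal B]\le\E[X]+\Pr[\mathcal A]\le2\,\E[X].
\]
Since $B-1\ge36C$, we get $\Pr[\mathcal B]\le\E[X]/(9C)$. Adding~\eqref{eq:A} gives $\Pr[\win]\le\frac{10}{9C}\E[X]$.
\end{proof}

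The gain in hardness comes from the copies $V_t$. The winner uses only one of them, but a strategy has to pass many of them to find $t^*$.

\begin{lemma}[Finding the Open Gate]\label{lem:gate}
$\sum_{t=1}^m\E[\fail(V_t)]\ge\frac12mC\cdot\Pr[\win]$.
\end{lemma}

\begin{proof}
Call the first probe that passes $V_{t^*}$ the \emph{discovery}. It exists whenever the strategy wins. Let $J$ be the set of indices $t$ such that $V_t$ is passed by the discovery or by an earlier probe. If there is no discovery, all probes count as earlier.

A probe that spies on $V_t$ uses $W_t$, so it has a type $t'<t$. Since it reaches $V_t$, it passes $V_{t'}$ and does not fail at $g_{t'}$. Hence $t'=t^*$, and the probe does not precede the discovery. So for each $t\in J$, the copy $V_t$ is passed before any probe spies on it. Lemma~\ref{lem:copy} gives
\[
\sum_{t=1}^m\E[\fail(V_t)]\ge C\cdot\E[|J|].
\]

Now fix all passwords and all gates inside the copies, so that only $t^*$ is unknown. Consider a probe of type $t$. If it does not pass $V_t$, its answer does not depend on $t^*$. If it does, its answer depends on $t^*$ only through whether $t^*=t$. So we can run the strategy up to the discovery by asking ``is $t^*=t$?'' the first time that each $V_t$ is passed. This asks $|J|$ questions, and gets a positive answer exactly when there is a discovery. Let $\rho\ge\Pr[\win]$ be the probability of a discovery. By Lemma~\ref{lem:guess},
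\[
\E[|J|]\ge\frac{m-1}{2}\rho+\rho\ge\frac m2\Pr[\win].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
No probe spies on $W_t$, since it is the last copy of its index. The winner passes $W_t$ whenever $t^*<t$. So Lemma~\ref{lem:copy} gives
\[
\E[\fail(W_t)]\ge C\cdot\Pr[\win\text{ and }t^*<t].
\]
Together with Lemma~\ref{lem:barrier}, this shows that for every $t$,
\[
\E[\fail(\{z_t\}\cup U_t)]+\E[\fail(W_t)]\ge\tfrac9{10}\,C\cdot\Pr[\win].
\]
Each probe is counted in at most one of our disjoint sets of positions. Summing over $t$ and adding Lemma~\ref{lem:gate}, we obtain
\[
\E[\mathrm{cost}]\ge\big(\tfrac9{10}+\tfrac12\big)mC\cdot\Pr[\win]=\tfrac75mC\cdot\Pr[\win].\qedhere
\]
\end{proof}

\section{Lower Bound for General Set Systems}

We now iterate Lemma~\ref{lem:amplify} and apply Lemma~\ref{lem:embed}. Let $\lambda=\log(4/3)$, so $\lambda>0.415$.

\begin{lemma}\label{lem:iterate}
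For each $k\ge0$, there are positive integers $A_k\le h_k\le2^{\lambda k^2/2+11k}$ with the following property. For every integer $d\ge4$, there is a maze $\cM_k$ of length $h_k$ and volume $N_k=dA_k$, with all blocks of size at least $d$, that is $C_k$-hard for
\[
C_k=\tfrac14(4/3)^kN_k.
\]
\end{lemma}

\begin{proof}
The maze $\cM_0$ has one lock, in a block of size $d$, and one route, which consists of that lock. Thus $A_0=h_0=1$. By Lemma~\ref{lem:guess}, it is $\frac{d-1}{2}$-hard, and hence $C_0$-hard.

Given $\cM_k$, let $a_k=\lceil10(4/3)^k\rceil$. Apply Lemma~\ref{lem:amplify} with
\[
m=20a_k\qquad\text{and}\qquad B=a_kN_k.
\]
This is allowed because $C_k\ge1$ and $B\ge40C_k\ge36C_k+1$. The new block has size $B\ge d$. The new volume is $N_{k+1}=21a_kN_k$, so $A_{k+1}=21a_kA_k$. The new hardness is
\[
\tfrac75\cdot20a_kC_k=\tfrac43\cdot21a_kC_k=C_{k+1}.
\]
The new length $h_{k+1}=20a_k(3h_k+2)$ does not depend on $d$, and it lies between $60a_kh_k$ and $100a_kh_k$. The lower estimate gives $A_{k+1}\le h_{k+1}$. The upper estimate and $a_k\le11(4/3)^k$ give $\log h_{k+1}\le\log h_k+\lambda k+11$. Summing this inequality proves the bound on the length.
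\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be sufficiently large, and let $k$ be the largest integer with $\lambda k^2/2+11k\le0.32\log n$. Then $k\ge1$, $h_k\ge2$, and $A_k\le h_k\le n^{0.32}$. Since $0.64\lambda>0.51^2$,
\[
\lambda k=\big(\sqrt{0.64\lambda}-o(1)\big)\sqrt{\log n}\ge0.51\sqrt{\log n}.
\]
Take the maze $\cM_k$ with
\[
d=\left\lfloor\frac{n}{9A_k\log n}\right\rfloor\ge\left\lfloor\frac{n^{0.68}}{9\log n}\right\rfloor\ge n^{0.64}\ge h_k^2.
\]
Its volume satisfies $n/(18\log n)\le N_k\le n/(9\log n)$. Lemma~\ref{lem:embed} applies, and it gives a family on at most
\[
9N_k\log h_k+12h_k^2\lceil\log(N_k+1)\rceil\le0.32\,n+O(n^{0.64}\log n)\le n
\]
elements. Pad the ground set to size $n$ with elements that lie in no feasible set. Every algorithm for this family has worst-case expected cost at least
\[
\frac{C_k-6}{36}=\Omega\Big(\frac{n}{\log n}\cdot2^{0.51\sqrt{\log n}}\Big),
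\]
which exceeds $n\cdot2^{\frac12\sqrt{\log n}}$ for large $n$.
\end{proof}

\section{Lower Bound for the Traveling Salesman Problem}

To prove Theorem~\ref{thm:tsp}, we express the family of Theorem~\ref{thm:main} as a projection of the Hamiltonian cycles of a graph with $O(n)$ arcs. We use a linear-size form of the textbook reduction from satisfiability~\cite[Section~8.5]{KT}. Appendix~\ref{app:ham} contains its proof.

\begin{fact}\label{fact:ham}
For every CNF formula with $L$ variables and literal occurrences in total, there is a directed graph with $O(L)$ arcs, and a distinct arc $e_y$ for each variable $y$, with the following property. As $H$ ranges over the Hamiltonian cycles, the vectors $(\ind(e_y\in H))_y$ are exactly the satisfying assignments.
\end{fact}

\begin{lemma}\label{lem:circuit}
For the maze in the proof of Theorem~\ref{thm:main}, there is a Boolean circuit of size $O(n)$ and fan-in two that takes $x$ in binary, decides whether $x$ is a candidate, and if so outputs the incidence vector of $S_x$.
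\end{lemma}

\begin{proof}
We first show that a circuit of size $O(h_k^2)$ recognizes the routes of $\cM_k$. Suppose that a circuit of size $c_i$ does so for $\cM_i$. Given a set of positions of $\cM_{i+1}$, test for each of the $3m$ copies whether the set restricts to a route of that copy, and whether it restricts to the empty set. Then check the pattern required by each of the $m$ types, including its barrier and gate. This gives $c_{i+1}\le3mc_i+O(mh_i+m^2)$. As $h_{i+1}\ge3mh_i$, induction yields $c_i\le c\,h_i^2$ for an absolute constant $c$.

Now write $h=h_k$, $N=N_k$ and $\ell=\lceil\log(N+1)\rceil$. Computing the support of $x$ and checking the ranges of its entries takes size $O(h\ell)$. For each block $b$, select the lock $q\in b$ on the route, if there is one, and output $q$, $q^2$ and $x_q$. This takes total size $O(h\ell)$. Each feature in~\eqref{eq:blockfeat} then takes size $O(\ell)$. Each feature in~\eqref{eq:posfeat} takes size $O(h\ell^2)$ by schoolbook multiplication, because $\id(x)$ is the input read as one integer. The total size is $O(N\ell+h^2\ell^2)=O(n)$.
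\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
Take the family $\cF$ of Theorem~\ref{thm:main} on $n'$ elements, and the circuit of Lemma~\ref{lem:circuit}. As in Tseitin's encoding, introduce a variable for each input, internal node and output of the circuit. Add a constant number of short clauses to enforce each node and output, and one clause that requires $x$ to be a candidate. The satisfying assignments, projected to the variables for the bits of $S_x$, are exactly the members of $\cF$.

Fact~\ref{fact:ham} gives a graph with $O(n')$ arcs, and a map $H\mapsto S(H)$ from its Hamiltonian cycles onto $\cF$. Given weights for $\cF$, assign the weight of each element to the arc of its variable, and assign weight zero to all other arcs. Then $H$ has weight $w(S(H))$. So an algorithm for the graph solves CLO on $\cF$ with no more comparisons.

Take $n'=\lfloor n/c'\rfloor$ for a large enough constant $c'$. The graph then has at most $n$ arcs, and $n'\cdot2^{\frac12\sqrt{\log n'}}=\Omega\big(n\cdot2^{\frac12\sqrt{\log n}}\big)$.
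\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:guess}}\label{app:guess}

\begin{proof}
By averaging, we may fix the random choices of the procedure. Let $c_1,\dots,c_j$ be the distinct values that it asks about, in order, when every answer is negative. Then $\rho=j/s$. It receives at least $i-1$ negative answers if $\sigma=c_i$, and at least $j$ if $\sigma$ is none of these values. The expected number is therefore at least
\[
\frac1s\left(\binom j2+(s-j)j\right)=\frac js\left(s-\frac{j+1}{2}\right)\ge\frac{s-1}{2}\,\rho.\qedhere
\]
\end{proof}

\section{Proof of Fact~\ref{fact:ham}}\label{app:ham}

\begin{proof}
Order the variables cyclically. For a variable $y$ with $j$ occurrences, create a hub $u_y$ and a path $v_1,\dots,v_{3j+3}$ with arcs in both directions. Add arcs from $u_y$ to both ends of the path, and from both ends to the next hub. Let $e_y=(u_y,v_1)$. Create a vertex for each clause. If the $i$th occurrence of $y$ is in clause $c$, add the arcs $v_{3i}\to c\to v_{3i+1}$ when it is positive, and the arcs $v_{3i+1}\to c\to v_{3i}$ when it is negative. There are $O(L)$ arcs.

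Given a satisfying assignment, traverse the path of each true variable forward and the path of each false variable backward. Visit each clause by a detour from one of its true literals. This is a Hamiltonian cycle, and it contains $e_y$ exactly when $y$ is true.

Conversely, consider a Hamiltonian cycle. Each of $v_2,v_5,\dots,v_{3j+2}$ has only two neighbors in the graph, so the cycle joins it to both. The remaining cycle neighbor of $v_{3i}$ is either $v_{3i+1}$ or the clause vertex $c$, and that of $v_{3i+1}$ is either $v_{3i}$ or $c$. So these two vertices are consecutive on the cycle, or both are joined to $c$. The cycle therefore traverses each path from one end to the other, apart from such detours, and it goes forward exactly when it contains $e_y$. A detour is possible only if the direction makes the corresponding literal true. Every clause vertex is visited, so the assignment is satisfying.
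\end{proof}

\end{document}
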